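\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\RR{\mathbb R}
\def\Sp{\mathbb S}
\def\cA{\mathcal A}
\def\cF{\mathcal F}
\def\cP{\mathcal P}
\def\cG{\mathcal G}
\def\cH{\mathcal H}
\def\eps{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\err}{err}

\begin{document}
\title[Smoothness of $\sigma_k$ Green's functions]{The sharp dimension for smoothness of $\sigma_k$ Green's functions near their poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $2\le k<n/2$, Li and Nguyen proved that the $\sigma_k$-Yamabe problem has unique Green's functions, of class $C^{1,1}$ away from the poles. They asked whether these functions are smooth in punctured neighborhoods of the poles. We show that this is true on every manifold if and only if $n\le 6k$. For $\sigma_2$, the answer is thus yes for $n\le12$ and no for every $n\ge13$. We also determine the first correction to the singularity for all $k$ and $n$.
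\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(M^n,g)$ be a smooth closed Riemannian manifold with Schouten tensor
\[
A_g=\frac1{n-2}\Big(\Ric_g-\frac{R_g}{2(n-1)}g\Big),
\]
and write $g_u=u^{\frac4{n-2}}g$. Throughout the paper $2\le k<n/2$, and the eigenvalues $\lambda(A_g)$ lie in
\[
\Gamma_k=\{\lambda\in\RR^n:\sigma_1(\lambda)>0,\dots,\sigma_k(\lambda)>0\}.
\]
A \emph{Green's function} for $\Gamma_k$, with a finite non-empty set of poles $S$ and strengths $c_p>0$, is a positive continuous viscosity solution of
\begin{equation}\label{eq:green}
\lambda(A_{g_u})\in\partial\Gamma_k\ \text{ in }M\setminus S,\qquad
\lim_{x\to p}d_g(x,p)^{n-2}u(x)=c_p\ \text{ for }p\in S.
\end{equation}
These functions are the expected limits of blow-up sequences for the $\sigma_k$-Yamabe problem of Viaclovsky \cite{V}. Such sequences can exist on non-round manifolds when $k=2$ and $n\ge27$, by Deng, Lu and Wei \cite{DLW}.

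For the cones $\Gamma_k$, the main theorem of Li and Nguyen \cite[Theorem 1.2]{LN} says that \eqref{eq:green} has a unique solution and that it belongs to $C^{1,1}_{\rm loc}(M\setminus S)$. The equation is degenerate elliptic, and \cite[Question 1.5]{LN} asks whether the solution is smooth in a punctured neighborhood of each pole, at least for $\Gamma_2$. We answer this question for all $k$ and $n$.

\begin{theorem}[Sharp dimension for smoothness]\label{thm:main}
Let $2\le k<n/2$.
\begin{enumerate}[(i)]
\item If $n\le6k$, then on every $(M^n,g)$ as above, every Green's function for $\Gamma_k$ is $C^\infty$ in a punctured neighborhood of each of its poles.
\item If $n>6k$, there are smooth metrics $g$ on $\Sp^n$, arbitrarily $C^2$-close to the round metric, and a point $p$, such that the Green's function for $\Gamma_k$ with single pole $p$ is not $C^4$ in any punctured neighborhood of $p$.
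\end{enumerate}
\end{theorem}

\medskip
{\bf Asymptotics at a pole.} Part (i) follows from a more precise statement. Put
\[
\mu=\frac{n-k}{k},\qquad \nu=\mu-1.
\]
Fix $p\in S$, and define $d\in\{2,3,\dots,\infty\}$ by requiring that the Weyl tensor vanish at $p$ to order exactly $d-2$. Pass to conformal normal coordinates $x$ at $p$ \cite{LP}, and set $y=x/|x|^2$, $r=|y|$, $\theta=y/r$ and $\gamma=|x|^{-4}g$. Then $g_u$ is a constant multiple of $e^{-2v}\gamma$, where $v\to0$ as $r\to\infty$.

\begin{theorem}[Asymptotics and smoothness]\label{thm:asy}
As $r\to\infty$, the following hold.
\begin{enumerate}[(a)]
\item If $d>\nu$, then $v=-(\mathfrak m+o(1))r^{-\nu}$ with $\mathfrak m\ge0$. Moreover $\mathfrak m>0$ unless $g_u$ is Ricci-flat near $p$.
\item If $d=\nu$, then $v=-(c+o(1))r^{-\nu}\sqrt{\log r}$ with $c>0$.
\item If $d<\nu$, then $v=(\phi(\theta)+o(1))r^{-d}$ with $\phi\in C^{1,1}(\Sp^{n-1})$. If also $d\le3$, then $\phi$ is smooth and negative.
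\end{enumerate}
If $d\ge\nu$ or $d\le3$, then $u$ is smooth in a punctured neighborhood of $p$, and these expansions can be differentiated any number of times.
\end{theorem}

When $n\le6k$ we have $\nu\le4$, so the last condition always holds. This gives Theorem \ref{thm:main}(i). In every dimension, $u$ is smooth near $p$ as soon as the Weyl tensor or its first derivative is non-zero at $p$.

The closest earlier work is that of Deng and Lu \cite{DL} on $k=2$. They obtained the three regimes above as $C^0$ expansions, with a non-negative coefficient in (a). When $d=2<\nu$ they showed that the limiting equation is strictly elliptic and gave a much longer expansion. For $2<d<\nu$ they stop at the first term, since the limiting equation might degenerate. Proposition \ref{prop:model} shows that it can. The new points in Theorem \ref{thm:asy} are the range $k\ge3$, the strict positivity in (a), and the smoothness statement. For conformally flat backgrounds, see the B\^ocher-type theorems of \cite{LN2}.

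\medskip
{\bf The counterexamples.} Equation \eqref{eq:green} is strictly elliptic where $A_{g_u}$ has a negative eigenvalue. In the smooth cases of Theorem \ref{thm:asy}, apart from the Ricci-flat one, the leading term of $A_{g_u}$ has a negative radial entry, and Savin's theorem \cite{S} applies. The background can first interfere with this sign when $d=4$, and it enters at leading order only if $4<\nu$, that is, $n>6k$.

In exactly this range we find an explicit homogeneous solution whose Schouten tensor vanishes along an axis, and we extend it to a formal solution. We then perturb the metric, by terms vanishing to infinite order at $p$, so that the true Green's function agrees with the formal solution to infinite order. The duality argument used here is modelled on Corvino's localized deformations \cite{C}. Finally we force $A_{g_u}$ to have zeros at which $u$ cannot be $C^4$. We do not decide whether $u$ is always $C^2$ or $C^3$ near its poles.

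Section \ref{sec:prelim} collects the tools, and Section \ref{sec:smooth} proves Theorem \ref{thm:asy}. The three stages just described occupy Sections \ref{sec:formal}, \ref{sec:control} and \ref{sec:sing}.

\section{Ellipticity and comparison}\label{sec:prelim}

\subsection{The cone}
Let $\Gamma$ be the convex cone of symmetric matrices with eigenvalues in $\Gamma_k$, and let
\[
F(N)=\sup\{s:N-sI\in\Gamma\}.
\]
This function is monotone, Lipschitz, concave and homogeneous of degree one, hence superadditive. Its zero set is $\partial\Gamma$. Since $k\ge2$, we have $|N|\le\tr N$ on $\bar\Gamma$. We call $N\in\partial\Gamma$ \emph{regular} if it has a negative eigenvalue.

\begin{lemma}\label{lem:cone}
Let $N$ be regular.
\begin{enumerate}[(i)]
\item Near $N$, the function $F$ is smooth and $\partial\Gamma=\{\sigma_k=0\}$. The matrix $F'(N)$ is a positive multiple of $\sigma_k'(N)$ and is positive definite, and $F(\tilde N)\le F'(N):\tilde N$ for all $\tilde N$.
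\item If the segment $[N,\tilde N]$ lies in $\partial\Gamma$, then $\tilde N$ is a multiple of $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda|i$ be the list of eigenvalues of $N$ with the $i$-th omitted. Then $\sigma_{k-1}(\lambda|i)\ge0$. If equality holds, then $\sigma_k(\lambda|i)=0$ too. A real-rooted polynomial with two consecutive zero coefficients has all later coefficients zero, so $\lambda$ would have at most $k-1$ non-zero entries. Such an element of $\bar\Gamma_k$ is non-negative. Hence $\sigma_k'(N)>0$, and (i) follows from the implicit function theorem and concavity.

If (ii) fails, $\sigma_k$ vanishes on the plane spanned by $N$ and $\tilde N$. This plane meets $\bar\Gamma$ in a pointed sector, whose edges are not regular by (i). So both edges are non-negative, and hence so is $N$, a contradiction.
\end{proof}

\subsection{The operator}
We identify metrics and symmetric tensors on domains of $\RR^n$ with matrix fields. We write $t=\log r$ and $D^j=r^j\partial^j$. Set
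\begin{align*}
\cA_\gamma[v]&=r^2\gamma^{-1/2}\big(A_\gamma+\nabla^2_\gamma v+dv\otimes dv-\tfrac12|dv|_\gamma^2\,\gamma\big)\gamma^{-1/2},\\
\cF_\gamma[v]&=F(\cA_\gamma[v]).
\end{align*}
In the unit ball, the weights $r^j$ in $D^j$ and $\cA$ are replaced by $1$. The equation for $e^{-2v}\gamma$ is $\cF_\gamma[v]=0$. We denote by $\Ric'$, $R'$, $A'$ the linearizations of the curvatures at $I$. Thus $A'(-2vI)=\partial^2v$ and
\begin{equation}\label{eq:ric}
2\Ric'(h)_{ij}=-\Delta h_{ij}+\partial_i\partial_lh_{lj}+\partial_j\partial_lh_{li}-\partial_i\partial_j\tr h.
\end{equation}

A Green's function is a locally uniform limit of smooth solutions of non-degenerate equations whose right hand sides tend to zero \cite[Section 4.3]{LN}. As is done there, we apply to these the interior first and second derivative estimates of \cite{Ch,GW,LL,Li}. Suppose $e^{-2v}\gamma$ represents $g_u$, and that $|v|\le1$ and $\sum_{j\le6}|D^j(\gamma-I)|$ is small on an annulus or on the unit ball. Then, in the interior,
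\begin{equation}\label{eq:abs}
|D^2v|\le C\qquad\text{and, by interpolation,}\qquad |Dv|\le C\sup|v|^{1/2}.
\end{equation}

\begin{lemma}[Comparison]\label{lem:comp}
Let $v_1,v_2\in C^{1,1}$ and $b\in C^2$, and suppose $v_1-v_2-b$ has a local maximum at $y_0$. Assume that $\tau=|\gamma-I|+|D\gamma|+|Dv_1|+|Dv_2|$ is small at $y_0$, and that $\cF_\gamma[v_2]-\cF_\gamma[v_1]\le e$ a.e.\ nearby, with $e$ continuous. Then at $y_0$
\[
\cP b:=F(-D^2b)-C\tau(|Db|+|D^2b|)\le e.
\]
\end{lemma}

\begin{proof}
By Bony's maximum principle \cite{Bo}, there are points tending to $y_0$ at which the assumed inequality holds and $\partial^2(v_1-v_2-b)\le o(1)$. There
\[
\cA_\gamma[v_2]\ge\cA_\gamma[v_1]-D^2b-\big(C\tau(|Db|+|D^2b|)+o(1)\big)I.
\]
Now use the monotonicity and superadditivity of $F$.
\end{proof}

Note that $\cP$ is superadditive. To \emph{compare} $v_1$ with $v_2$ will mean to apply the lemma to $\pm(v_1-v_2)-b$, where $\cP b>|\cF_\gamma[v_1]-\cF_\gamma[v_2]|$.

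\begin{lemma}[Flat solutions]\label{lem:savin}
Given a compact set $K$ of regular points and $C_0>0$, there are $\eps_0,C>0$ with the following property. Let $0<\varkappa\le1$ and $\|\gamma-I\|_{C^6(B_1)}\le\frac12$. Suppose $\varkappa^{-1}\cA_\gamma[0]$ has $C^4$ norm at most $C_0$ and takes values within $\eps_0$ of $K$. If $\cF_\gamma[v]=0$ in $B_1$ in the viscosity sense and
\[
\eps:=\|v\|_{L^\infty}+\|\cF_\gamma[0]\|_{C^4}\le\eps_0\varkappa,
\]
then $v\in C^\infty(B_{1/2})$ and $\|v\|_{C^3(B_{1/2})}\le C\eps$.
\end{lemma}

\begin{proof}
The equation for $v/\varkappa$ is degenerate elliptic. Near the zero jet it is uniformly elliptic, with uniform bounds on its derivatives. The implicit function theorem gives an exact solution $v_1$ with $\|v_1\|_{C^{4,1/2}}\le C\eps$.

Savin's theorem \cite{S} applies to equations with these properties that have $0$ as a solution. It says that viscosity solutions which are small in $L^\infty$ are small in $C^{2,\alpha}$ in the interior. Apply it to $(v-v_1)/\varkappa$, and then use Schauder estimates.
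\end{proof}

\section{Smoothness near a pole}\label{sec:smooth}

In conformal normal coordinates, the first non-zero Taylor term of $g-I$ has non-zero linearized Weyl tensor if its degree is at most $(n-2)/2$ \cite{Br}. Note that $\nu\le(n-4)/2$. If $d>\nu$, we use only that $g-I$ vanishes to some finite order larger than $\nu$, which we still call $d$. In all cases $\gamma y=y$ and
\[
\gamma=I+r^{-d}H(\theta)+O(r^{-d-1}),\qquad \cA_\gamma[0]=r^{-d}B(\theta)+O(r^{-d-1}).
\]
Here $H\theta=0$, $\tr H=0$, and $B=r^{d+2}A'(r^{-d}H)$.

\begin{lemma}\label{lem:B}
Let $d\le\nu$.
\begin{enumerate}[(i)]
\item $B_{rr}$ and $\tr B$ have mean zero on $\Sp^{n-1}$, and they vanish if $d\le3$.
\item $B+r^dD^2(r^{-d}\phi)\not\equiv0$ for every $\phi\in C^\infty(\Sp^{n-1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:ric}, $\Ric'(r^{-d}H)_{rr}=0$ and $R'(r^{-d}H)=r^{-d-2}\dv\dv H$, with the divergences taken on the sphere. The function $\dv\dv H$ is the restriction of a homogeneous polynomial of degree $d-2$. Since $H$ is trace-free, it is orthogonal to constants and linear functions. This proves (i).

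If (ii) fails, $r^{-d}(H-2\phi I)$ has zero linearized Ricci tensor. Its linearized curvature tensor is then harmonic and homogeneous of degree $-d-2\in(2-n,0)$, hence zero. By conformal invariance, the linearized Weyl tensor of $|x|^dH$ vanishes, a contradiction.
\end{proof}

Let $\Lambda_0=I-(\mu+1)\theta\otimes\theta$, which is regular, and let $a_0=F'(\Lambda_0)$. Then $D^2(-r^{-\nu})=\nu r^{-\nu}\Lambda_0$. The matrix $a_0$ is a positive multiple of $\diag(\frac{n-1}\mu,1,\dots,1)$, and
\[
L_0:=a_0:D^2\quad\text{is a positive multiple of}\quad\tfrac{n-1}{\mu}(\partial_t^2+\nu\partial_t)+\Delta_{\Sp^{n-1}}.
\]

\begin{proof}[Proof of Theorem \ref{thm:asy}]
Fix $\eta>0$ with $8\eta<\min\{1,\nu\}$, and with $8\eta<d-\nu$ if $d>\nu$. All comparisons take place in exterior regions.

\medskip
\noindent{\it Step 1: Decay.} We have $-D^2r^{-s}=sr^{-s}\diag(-s-1,1,\dots,1)$, so $\cP r^{-s}\ge cr^{-s}$ for $0<s<\nu$ and large $r$. Comparing $v$ with $0$ gives
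\begin{equation}\label{eq:crude}
|v|\le Cr^{-s}\qquad\text{if }s<\nu\text{ and }s\le d.
\end{equation}
By \eqref{eq:abs}, $\tau=O(r^{-2\eta})$. It follows that $\cP(r^{-\nu}-r^{-\nu-\eta})\ge cr^{-\nu-\eta}$. Therefore, if $d\ne\nu$,
\begin{equation}\label{eq:lip}
|v|+|Dv|\le Cr^{-\min\{d,\nu\}}.
\end{equation}
For the gradient bound, let $\Phi$ be a rotation or dilation at distance $s$ from the identity. Then $|\cF_\gamma[v\circ\Phi]|\le Csr^{-d}$ by \eqref{eq:abs}, and we compare $v\circ\Phi$ with $v$ using the same barriers.

\medskip
\noindent{\it Step 2: The case $d<\nu$.} By \eqref{eq:lip}, the functions $\lambda^dv(\lambda y)$ subconverge as $\lambda\to\infty$ to a viscosity solution of
\[
F(D^2V+r^{-d}B)=0\ \text{ in }\RR^n\setminus\{0\},\qquad |V|\le Cr^{-d}.
\]
This solution is unique, by the standard viscosity comparison argument with barriers $\eps r^{-s}$, $d<s<\nu$. So the whole family converges, and $V=r^{-d}\phi(\theta)$.

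If $\Phi$ is a rotation by an angle $s$, then $\frac12(V\circ\Phi+V\circ\Phi^{-1})$ is a subsolution up to an error $Cs^2r^{-d}$, by concavity. Hence it is at most $V+Cs^2r^{-d}$. Thus $\phi$ is semiconcave. As $\Delta V\ge-r^{-d-2}\tr B$, we get $\phi\in C^{1,1}$.

Now let $d\le3$. By Lemma \ref{lem:B}(i), $\Delta_{\Sp^{n-1}}\phi\ge d(n-2-d)\phi$, so $\phi<0$ or $\phi\equiv0$. In the second case $B$ is a trace-free element of $\bar\Gamma$, so $B=0$, contrary to Lemma \ref{lem:B}(ii). Therefore the radial entry $d(d+1)\phi$ of $r^dD^2V+B$ is negative. These matrices thus lie a.e.\ in a compact set $K$ of regular points. So $V$ also solves the concave, uniformly elliptic equation
\[
\min_{N\in K}F'(N):(D^2V+r^{-d}B)=0.
\]
It is $C^{2,\alpha}$ by the Evans--Krylov theory \cite{CC}, and then smooth by the original equation.

\medskip
\noindent{\it Step 3: A monotone quantity for $d\ge\nu$.} Let $B_*=B$ if $d=\nu$ and $B_*=0$ otherwise. By Lemma \ref{lem:B}(i) there is $\chi_1(\theta)$ of mean zero such that
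\[
E:=B_*+r^\nu D^2(r^{-\nu}\chi_1)\quad\text{satisfies}\quad a_0:E=0.
\]
Put $\alpha(t)=\min_\theta(\chi_1-r^\nu v)$, which is $O(e^{\eta t})$ by \eqref{eq:crude}. For large $t_0$, the function $V=r^{-\nu}(\chi_1-\alpha(t_0)+e^{-\eta t_0}-e^{-\eta t})$ satisfies
\[
\cF_\gamma[V]\le a_0:\cA_\gamma[V]\le-cr^{-\nu-\eta}+Cr^{-\nu-2\eta}<0\quad\text{for }t\ge t_0.
\]
Hence $v\le V$, that is, $\alpha(t)\ge\alpha(t_0)-e^{-\eta t_0}$. So $\alpha$ has a limit $\mathfrak m\in(-\infty,\infty]$.

Suppose $\mathfrak m<\infty$, and let $v^*$ be an upper relaxed limit of $\lambda^\nu v(\lambda y)$. Then $F(D^2v^*+r^{-\nu}B_*)\ge0$ in the viscosity sense. Also $v^*\le r^{-\nu}(\chi_1-\mathfrak m)$, with equality somewhere. The strong maximum principle for $L_0$ gives
\begin{equation}\label{eq:vstar}
v^*=r^{-\nu}(\chi_1-\mathfrak m),\qquad\text{so that}\qquad \nu\mathfrak m\Lambda_0+E\in\bar\Gamma.
\end{equation}
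If $d>\nu$, then \eqref{eq:lip} and \eqref{eq:vstar} give the expansion in (a), with $0\le\mathfrak m<\infty$.

\medskip
\noindent{\it Step 4: Positivity of $\mathfrak m$ for $d>\nu$.} We use the flux of the Einstein tensor, as in the classical formula for the ADM mass (see \cite{MT}). Let $\tilde g=e^{-2v}\gamma$ and $T=(\tr A_{\tilde g})\tilde g-A_{\tilde g}$. Then $T\ge0$, and $T$ is weakly divergence-free, as one sees by smoothing $v$. The inequality $a_0:\cA_\gamma[v]\ge0$ reads
\[
\tr T\ge(n-2-\nu)T(\mathbf n,\mathbf n),
\]
where $\mathbf n$ is the unit normal to the coordinate spheres.

The vector field $y$ is normal to these spheres, and $\nabla y=I+O(r^{-\eta})$. Working in $\tilde g$, let $\mathcal M(r)=\int_{\partial B_r}T(y,\mathbf n)\ge0$. Then
\[
r\mathcal M'\ge(1-Cr^{-\eta})\int_{\partial B_r}|y|_{\tilde g}\tr T\ge(1-Cr^{-\eta})(n-2-\nu)\mathcal M.
\]
Unless $T$ vanishes near infinity, it follows that $\mathcal M\ge cr^{n-2-\nu}$. Hence $\int_{B_{2\lambda}\setminus B_\lambda}\tr T\ge c\lambda^{n-2-\nu}$ for large $\lambda$.

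On the other hand, $0\le\tr\cA_\gamma[v]\le r^2\Delta_\gamma v+Cr^{-d}$. Integration against a cut-off function bounds the same integral by
\[
C\lambda^{n-2}\Big(\sup_{r\ge\lambda/2}|v|+\lambda^{-d}\Big).
\]
Thus $\mathfrak m>0$, or $\tilde g$ is Ricci-flat near infinity.

\medskip
\noindent{\it Step 5: The case $d=\nu$.} The field $E$ is not of the form $\psi(\theta)\Lambda_0$. Indeed, the linearized Bianchi identity for $r^{-\nu-2}E$ would give $(n-2-\mu)d\psi=0$. Then $\psi$ would be constant, contradicting Lemma \ref{lem:B}(ii). By \eqref{eq:vstar} and Lemma \ref{lem:cone}(ii), we conclude that $\mathfrak m=\infty$.

Modulo $\Lambda_0$, a matrix tangent to $\partial\Gamma$ at $\Lambda_0$ consists of an off-diagonal vector $\xi$ and a trace-free tangential block $N$. The second order term of $\sigma_k$ in this direction is
\[
-\tbinom{n-2}{k-2}|\xi|^2-\tfrac12\big[\tbinom{n-3}{k-2}-\mu\tbinom{n-3}{k-3}\big]|N|^2,
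\]
which is negative definite. So $q=-\frac1{2\nu}F''(\Lambda_0)(E,E)$ has positive mean $\bar q$.

Choose $\chi_2(\theta)$ with $L_0(r^{-\nu}\chi_2)=r^{-\nu}(q-\bar q)$, and let
\[
V=r^{-\nu}(-w+\chi_1+\chi_2/w),\qquad w=\sqrt{K^2+\kappa(t-t_0)}.
\]
For large $K$, Taylor expansion of $F$ gives, with a constant $c_1>0$,
\[
r^\nu\cF_\gamma[V]=\frac{c_1\kappa-\bar q}{w}+O(w^{-2}+w^2/r).
\]
Take $t_0$ large. For $0<\kappa<\bar q/c_1$ and $K=\alpha(t_0)-1$, the function $V$ is a strict supersolution lying above $v$ at $t=t_0$. For $\kappa>\bar q/c_1$ and $K=Ce^{\eta t_0}$, it is a strict subsolution lying below $v$ there. This proves (b) with $c^2=\bar q/c_1$.

\medskip
\noindent{\it Step 6: Smoothness.} Suppose $d\ge\nu$ or $d\le3$. If $g_u$ is Ricci-flat near $p$, then $u$ solves the conformal Laplace equation there, and linear theory applies.

Otherwise, let $V$ be the leading term found above and $\varkappa(r)$ its order of magnitude. Then $v-V=o(\varkappa)$, and $\varkappa^{-1}\cA_\gamma[V]$ converges smoothly to a field of regular points. Apply Lemma \ref{lem:savin} to $v-V$ and $e^{-2V}\gamma$ on rescaled balls of radius $r/4$. Schauder estimates give the higher derivatives.
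\end{proof}

\section{A formal solution degenerating along an axis}\label{sec:formal}

From now on $n>6k$, so $\nu>4$. Choose $f\in\{1,2\}$ such that $m=n-f$ is even. Then $m\ge6k$.

\subsection{Invariant tensors}
Write $y=(y'',y')\in\RR^f\times\mathbb C^{m/2}$. \emph{Invariant} will mean invariant under $O(f)$, $U(m/2)$ and complex conjugation. The \emph{axis} is $\Sigma=\{y'=0\}$. Put $\theta'=y'/r$ and $\rho=|\theta'|=\sin\vartheta$, and let $I'$ be the projection onto $\mathbb C^{m/2}$.

The \emph{polar frame} consists of $e_r$, $e_\vartheta$, the angular direction $e_\varphi$ in $\RR^2$ (only if $f=2$), the vector $\xi=iy'/|y'|$, and the remaining $(m-2)$-dimensional space $\cH$. An invariant symmetric field $N$ is diagonal in this frame apart from the entry $N_{r\vartheta}$, and it is a scalar $N_\cH$ on $\cH$. On $\Sigma$ it is diagonal, and scalar on $\mathbb C^{m/2}$.

Let
\[
Q=|y'|^2I'-y'\otimes y',\qquad Q_*=(m-1)\,iy'\otimes iy'-Q.
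\]
The field $Q_*$ is harmonic, trace-free and divergence-free, and it annihilates $y'$ and $\RR^f$. So for invariant functions $\psi$,
\begin{equation}\label{eq:TT}
A'(\psi Q_*)=-\frac{\Delta_+\psi}{2(n-2)}\,Q_*,\qquad \Delta_+=\Delta+\frac4{|y'|}\partial_{|y'|}.
\end{equation}
We regard $\Delta_+$ as the Laplacian of $\RR^f\times\RR^{m+4}$.

Let $V_j$ be the space of smooth invariant symmetric fields on $\Sp^{n-1}$ whose polar entries are trigonometric polynomials in $\vartheta$ of degree at most $2j$. Matching the entries at $\vartheta=0$ and $\vartheta=\pi/2$, one sees that its elements are the fields
\begin{equation}\label{eq:Vj}
p_1I+p_2\,\theta\otimes\theta+p_3\,\theta\odot\theta'+p_4I'+p_5Q+p_6Q_*.
\end{equation}
Here the $p_i$ are polynomials in $\rho^2$, of degree at most $j$ for $i\le2$ and at most $j-1$ for $i\ge3$. We use two consequences.

\begin{enumerate}[(V1)]
\item If $H\in V_{2j-1}$, then $|x|^{4j}H(x/|x|)$ is a polynomial. Inversion only changes the sign of the $r\vartheta$ entry, so it preserves $V_j$.
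\item The terms of $\cA_{I+\sum r^{-4j}H_j}[0]$ that are multilinear in fields $H_{j_i}\in V_{d_i}$ lie in $r^{-4\sum j_i}V_{\sum d_i}$. Likewise, $\Delta$ and the formal adjoint $(A')^*$ preserve the degree $j$.
\end{enumerate}
For (V2), note that in the polar frame, differentiation involves only $\partial_t$, $\partial_\vartheta$ and multiplication by $\tan\vartheta$, $\cot\vartheta$, $1/\sin\vartheta$, $1/\cos\vartheta$. None of these increases the growth as $|{\rm Im}\,\vartheta|\to\infty$, and smoothness on the sphere rules out poles.

\begin{lemma}\label{lem:axis}
Let $\gamma$ be an invariant metric close to $I$, let $v\in C^3$ be invariant, and put $\cA=\cA_\gamma[v]$.
\begin{enumerate}[(i)]
\item On $\Sigma$ we have $|D\cA|\le C(|\cA|+|\partial_t\cA|)$.
\item Suppose $\gamma=\omega(r)I+O(\rho^2)$. Adding $\rho^2(p_1I+p_2\theta\otimes\theta+p_3I')$ to $\gamma$, where $p_i=p_i(t)$, changes $\cA|_\Sigma$ by a linear function of the values $p_i$. Every invariant matrix is obtained in this way.
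\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry, the derivative of $\cA$ in a unit normal direction $e$ has only an $(e_r,e)$ entry, which is independent of $e$. The radial component of the contracted Bianchi identity expresses $m$ times this entry through $\cA$ and $\partial_t\cA$. This proves (i).

In (ii), only the second derivatives of the metric change on $\Sigma$. By \eqref{eq:ric}, adding $|y'|^2\diag(N,sI')$ changes the Ricci tensor there by
\[
-\omega^{-1}\diag\big(mN,\ ((2m-2)s+\tr N)I'\big).
\]
This map is invertible.
\end{proof}

\subsection{The homogeneous model}

\begin{proposition}\label{prop:model}
There is a regular point $\Lambda$, constant and diagonal in the polar frame, with $\Lambda_{rr}=-5$ and $\Lambda_{\xi\xi}<\Lambda_\cH$, and there is $H_1\in V_1$ of the form $c_0I+O(\rho^2)$, such that
\[
A'(r^{-4}H_1)=r^{-6}\rho^2\Lambda.
\]
The matrix $a=F'(\Lambda)$ satisfies $\rho^2a\in V_1$, $a:Q_*>0$ off $\Sigma$, and $a_{rr}>\frac{\tr a}{n-1}$.
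\end{proposition}

\begin{proof}
Let $t_1=n-1$, $t_2=\frac{(n-1)(n-7)}{n+1}$ and $t_3=\frac{m+1}{m-1}t_2$. The field
\begin{align*}
T&=r^{-6}\rho^2\diag(t_1,t_2I_f,t_3I_{m-1})\\
&=t_2r^{-8}|y'|^2I+(t_1-t_2)r^{-10}|y'|^2y\otimes y+(t_3-t_2)r^{-8}Q
\end{align*}
has divergence
\[
\big(2t_2-(m-1)(t_3-t_2)\big)r^{-8}y'+\big((n-7)(t_1-t_2)-8t_2\big)r^{-10}|y'|^2y=0.
\]
Hence $\frac{\tr T}{n-1}I-T=r^{-6}\rho^2\Lambda^0$ satisfies the linearized Bianchi identity, where
\[
\Lambda^0=\diag(-5,cI_f,bI_{m-1}),\qquad c=n-6-t_2,\quad b=n-6-t_3.
\]

We claim that $\Lambda^0\in\Gamma$. We have $0<c-b<2$ and $b=1-\frac{f(c-b)}{n-1}>\frac23$. So $s=(c-b)/b<3$ and $z=\frac{ks}{n-1}<\frac12$. Let $\lambda'$ be the list of the $n-1$ positive entries of $\Lambda^0$. Then $\sigma_j(\lambda')=\binom{n-1}jb^jP_j$, where
\[
P_j=1+\frac{fjs}{n-1}+\binom f2\frac{j(j-1)s^2}{(n-1)(n-2)},\qquad P_1=\frac1b.
\]
Expanding the product gives $P_1P_{k-1}-P_k\le\frac fkz^2(1+(f-1)z)$, while $P_k\ge1+fz$. Since $z<\frac12$ and $\mu\ge5+\frac fk$,
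\[
\frac{P_1P_{k-1}}{P_k}\le1+\frac{3f}{16k}<1+\frac f{5k}\le\frac\mu5.
\]
Therefore $\sigma_k(\lambda')/\sigma_{k-1}(\lambda')=\mu P_k/(P_1P_{k-1})>5$. By Newton's inequalities, $\sigma_j(\lambda')>5\sigma_{j-1}(\lambda')$ for all $j\le k$. This proves the claim.

As $Q_*$ is trace-free, there is $s_0>0$ with $\Lambda:=\Lambda^0-s_0|y'|^{-2}Q_*\in\partial\Gamma$. The field $r^{-6}\rho^2\Lambda\in r^{-6}V_1$ still satisfies the Bianchi identity.

Since $4<n-2$, the map $\Delta:r^{-4}V_1\to r^{-6}V_1$ is injective, hence bijective. Solve
\[
-\tfrac12\Delta h=r^{-6}\rho^2\big((n-2)\Lambda+(\tr\Lambda)I\big).
\]
Then $\dv h-\frac12d\tr h$ is harmonic and homogeneous of degree $-5>2-n$, hence zero. By \eqref{eq:ric}, $A'(h)=r^{-6}\rho^2\Lambda$.

The symmetrized gradients of $r^{-4}y'$, $r^{-4}\rho^2y$ and $r^{-4}y$ are $r^{-4}$ times
\[
I'-4\theta\odot\theta',\qquad \rho^2I+2\theta\odot\theta'-6\rho^2\theta\otimes\theta,\qquad I-4\theta\otimes\theta.
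\]
They lie in the kernel of $A'$. Subtracting them removes $p_4$, $p_3$ and $p_2(0)$ in \eqref{eq:Vj}, and this gives $H_1$.

Finally, $\rho^2a\in V_1$ because $a_{\vartheta\vartheta}=a_{\varphi\varphi}$ when $f=2$. Next, $s_0|y'|^{-2}a:Q_*=a:\Lambda^0\ge F(\Lambda^0)>0$. Since $\Lambda_{rr}<0$, the radial entry of $\sigma_k'(\Lambda)$ exceeds $\sigma_{k-1}(\Lambda)=\frac{\tr\sigma_k'(\Lambda)}{n-k+1}$. This gives the last inequality.
\end{proof}

The linearized operators at the model are
\[
Ph=r^2a:A'(h),\qquad Lv=a:D^2v.
\]
By \eqref{eq:TT}, with a constant $c_2>0$,
\begin{equation}\label{eq:PQ}
P(\psi Q_*)=-c_2r^2|y'|^2\Delta_+\psi.
\end{equation}

\begin{lemma}\label{lem:kid}
Let $Y$ be smooth and invariant in an annulus. If $\Delta_+Y=0$ and $(A')^*(|y'|^2Ya)=0$, then $Y=0$.
\end{lemma}

\begin{proof}
The field $N=|y'|^2Ya$ is smooth and vanishes to second order on $\Sigma$. Testing with $h=vI$ gives $\partial_i\partial_jN_{ij}=0$. By \eqref{eq:ric}, the radial entry of $(n-2)(A')^*N$ on $\Sigma$ is then
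\[
-\tfrac12\big(\Delta N\big)_{rr}+\frac{\Delta\tr N}{2(n-1)}=-m\Big(a_{rr}-\frac{\tr a}{n-1}\Big)Y.
\]
So $Y=0$ on $\Sigma$. The equation $\Delta_+Y=0$ now shows recursively that all Taylor coefficients of $Y$ in $|y'|^2$ vanish. Since $Y$ is analytic, $Y=0$.
\end{proof}

\subsection{Extension to all orders}

\begin{proposition}\label{prop:formal}
For every large $R$ there is a smooth invariant metric $\gamma_0$ on $\RR^n$ with the following properties. It equals $I$ for $r\le R$, and $|D^j(\gamma_0-I)|\le C_jr^{-4}$ with $C_j$ independent of $R$. The metric $(1+r^2)^{-2}\gamma_0$ extends smoothly to $\Sp^n$. For large $r$,
\begin{gather*}
\gamma_0=\omega(r)I+O(\rho^2),\qquad \omega=1+c_0r^{-4},\\
\cA_{\gamma_0}[0]=r^{-4}\rho^2\big(\Lambda+O(r^{-4})\big),\qquad \cF_{\gamma_0}[0]=O(r^{-\infty}).
\end{gather*}
These relations can be differentiated, entry by entry, in $t$ and $\vartheta$.
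\end{proposition}

\begin{proof}
We construct a formal series $I+\sum_{j\ge1}r^{-4j}H_j$ with $H_j\in V_{2j-1}$, and with $H_j=O(\rho^2)$ for $j\ge2$. By (V2), its matrix $\cA$ has the form $\sum r^{-4j}\cA_j$ with $\cA_j\in V_{2j-1}$. We require that every $\cA_j$ vanish on $\Sigma$ and that $F(\cA)=0$. Proposition \ref{prop:model} provides $H_1$.

Let $j\ge2$, and suppose the lower orders have been arranged. By Lemma \ref{lem:axis}(ii), a first contribution to $H_j$, lying in $V_2$, makes $\cA_j$ vanish on $\Sigma$. By Lemma \ref{lem:axis}(i), the polar entries of $\cA_i$ are then divisible by $\rho^2$ for all $i\le j$. The entries of $\rho^{-2}\cA_i$ have degree at most $4(i-1)$. Expand
\[
F(\cA)=r^{-4}\rho^2F\Big(\Lambda+\sum_{i\ge2}r^{-4(i-1)}\rho^{-2}\cA_i\Big).
\]
The coefficient of $r^{-4j}$ is $\rho^2q$, where $q$ is a polynomial in $\rho^2$ of degree at most $2j-2$. It remains to find $H\in V_{2j-1}$ with $H=O(\rho^2)$, with $A'(r^{-4j}H)=0$ on $\Sigma$, and with $P(r^{-4j}H)=-r^{-4j}\rho^2q$.

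Try $H=q_1(\rho^2)Q_*(\theta)$ with $\deg q_1\le2j-2$. On invariant spherical harmonics of degree $2i$ in $\RR^{n+4}$, the map $q_1\mapsto r^{4j+4}\Delta_+(r^{-4j-2}q_1)$ is multiplication by
\[
(4j+2+2i)(4j-n-2i).
\]
By \eqref{eq:PQ}, we are done unless $4j=n+2i$ for some $i\ge0$.

In that case let $Y\ne0$ be an invariant $\Delta_+$-harmonic homogeneous polynomial of degree $2i$. The only obstruction is $\int_{\Sp^{n-1}}\rho^4Yq$. By Lemma \ref{lem:kid} and (V2), $N=(A')^*(|y'|^2Ya)$ is a non-zero element of $r^{2i}V_{i+1}$. Put $\tilde H=\rho^4N|_{\Sp^{n-1}}$. It lies in $V_{i+3}\subset V_{2j-1}$, because $n\ge8$, and $A'(r^{-4j}\tilde H)=O(\rho^2)$.

Integrate by parts over an annulus. The boundary terms cancel by homogeneity, and we find
\[
\int_{\Sp^{n-1}}\rho^2Y\,P(r^{-4j}\tilde H)=\int_{\Sp^{n-1}}\rho^4|N|^2>0.
\]
So a multiple of $\tilde H$ removes the obstruction. This completes the induction.

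By (V1), the series is a Taylor series in $x=y/r^2$. Sum it by Borel's lemma, using radial cut-offs. Then add a term $O(r^{-\infty})$ as in Lemma \ref{lem:axis}(ii), so that $\cA$ vanishes exactly on $\Sigma$ for large $r$. Finally, cut off between $R$ and $2R$.
\end{proof}

\section{Controlling the Green's function}\label{sec:control}

Let $\cG$ be the set of smooth invariant metrics $\gamma$ on $\RR^n$ such that $\gamma=I$ for $r\le R$, $\sum_{j\le6}|D^j(\gamma-I)|\le r^{-3}$, and $(1+r^2)^{-2}\gamma$ extends smoothly to $\Sp^n$. For large $R$, the metric $\gamma_0$ belongs to $\cG$ with room to spare. All the extensions are then $C^2$-close to a round metric.

By \cite[Theorem 1.2]{LN}, each $\gamma\in\cG$ has a unique $Z_\gamma\in C^{1,1}_{\rm loc}(\RR^n)$ with
\[
\cF_\gamma[Z_\gamma]=0,\qquad Z_\gamma\to0\ \text{ at infinity}.
\]
It represents the Green's function with pole at infinity, and it is invariant by uniqueness.

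\subsection{Barriers}
The function $b_0=(1+r^2)^{-1/2}$ satisfies $\cP b_0\ge cb_0$ when $\tau$ is small. Comparison with $0$ gives $|Z_\gamma|\le CR^{-2}$. By \eqref{eq:abs}, $\tau$ is therefore small in all that follows.

Suppose $\gamma,\gamma+h\in\cG$, with $h$ supported in $\{t\le T\}$. Then \eqref{eq:abs} and comparison give
\begin{equation}\label{eq:stab}
|Z_{\gamma+h}-Z_\gamma|\le Ce^Tb_0\,\sup\sum_{j\le2}|D^jh|.
\end{equation}

For $0<\ell<1$ put $\varrho=(\rho^2+\ell^2)^{1/2}$. Then
\begin{align*}
-D^2\varrho^{-1}&=\varrho^{-3}\big(I'-3\varrho^{-2}\theta'\otimes\theta'+O(\varrho)\big),\\
D^2\log\varrho&=\varrho^{-2}\big(I'-2\varrho^{-2}\theta'\otimes\theta'+O(\varrho)\big).
\end{align*}
As $m>3k$, we have $I'-3e\otimes e\in\Gamma$ for unit $e\in\mathbb C^{m/2}$. Hence
\begin{equation}\label{eq:log}
\cP(-\log\varrho)\ge c\varrho^{-2}\qquad\text{for small }\varrho.
\end{equation}

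Let $\phi=\phi(t-T)$ be a fixed cut-off function supported in $(T,T+10)$. Young's inequality absorbs the terms containing derivatives of $\phi$, and gives $\cP(\phi^4/\varrho)\ge c\phi^4\varrho^{-3}-C1_{\{T<t<T+10\}}$. So, for a fixed large $K$ and uniformly in $T$ and $\ell$,
\begin{equation}\label{eq:b}
b:=Ke^Tb_0+\phi^4/\varrho\qquad\text{satisfies}\qquad \cP b\ge c\,(e^Tb_0+\phi^4\varrho^{-3}).
\end{equation}

\subsection{Linearization away from the axis}
Set
\[
\err(T)=\sup_{t\ge T}e^{t-T}\sum_{j\le4}|D^j\cF_{\gamma_0}[0]|.
\]
It decays faster than any exponential.

\begin{lemma}\label{lem:outer}
Let $T$ be large and let $J\subset[T,T+10]$ be an interval. Suppose that $\err(T)\le\eps$, and that for $t\in J$ we have $|Z_\gamma|\le\eps$ and $\rho^j|D^j(\gamma-\gamma_0)|\le C\eps$ for $j\le6$. Put
\[
\rho_*=(K\eps e^{4T})^{1/4},
\]
with $K$ a large constant. Where $\rho\ge\rho_*$ and $t$ is at distance at least $\frac12$ from the ends of $J$, the function $Z_\gamma$ is smooth and $|D^jZ_\gamma|\le C\eps\rho^{-j}$ for $j\le3$.
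\end{lemma}

\begin{proof}
Rescale the ball of radius $r\rho/4$ about the point to unit size. By Proposition \ref{prop:formal}, Lemma \ref{lem:savin} applies with $\varkappa=e^{-4T}\rho^4$.
\end{proof}

\begin{lemma}\label{lem:dense}
Let $U$ be an open annulus with $\Sigma$ removed. The functions $\rho^3Ph$, with $h\in C_c^\infty(U)$ invariant, are dense among the invariant functions in $C_0(U)$.
\end{lemma}

\begin{proof}
Suppose an invariant finite measure $\varpi$ annihilates them, and put $Y=\rho\varpi$. Then $(A')^*(|y'|^2Ya)=0$ in $U$. By \eqref{eq:PQ}, $Y$ is harmonic in $\RR^{n+4}$ off the axis. Moreover $|Y|\rho^{-5}$ is integrable there. A cut-off argument shows that the singularity on the axis is removable. Lemma \ref{lem:kid} gives $Y=0$, and we conclude by the Hahn--Banach theorem.
\end{proof}

\subsection{One control step}

\begin{proposition}\label{prop:step}
For every $\delta\in(0,1)$ there are positive constants $\eps_*$, $T_*$ and $C_j(\delta)$ with the following property. Let
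\begin{equation}\label{eq:hyp}
T\ge T_*,\qquad \err(T)\le\eps_*\eps,\qquad \eps\le\eps_*e^{-4T}.
\end{equation}
Let $\gamma\in\cG$ satisfy $\gamma=\gamma_0$ and $|Z_\gamma|\le\eps$ on $\{t\ge T\}$. Then there is $h$ supported in $\{T<t<T+3\}$, with $|D^jh|\le C_j(\delta)\eps$ for all $j$, such that $\gamma+h\in\cG$ and
\[
|Z_{\gamma+h}|\le\delta\eps\quad\text{on }\{t\ge T+3\}.
\]
The tensor $h$ depends continuously on $Z_\gamma\in C^1_{\rm loc}$.
\end{proposition}

\begin{proof}
Write $Z=Z_\gamma$ and $\Omega=\{T+\frac12\le t\le T+\frac52\}$. Let $\chi(t)$ equal $1$ for $t\le T+1$ and $0$ for $t\ge T+2$. We choose $h$ so that $\chi Z$ is almost a solution for $\gamma+h$.

By Lemma \ref{lem:outer}, $W=L(\chi Z)-\chi LZ$ satisfies $|W|\le C\eps/\rho$ and $|DW|\le C\eps/\rho^2$ for $\rho\ge\rho_*$. In particular, $|W|\le\delta\eps\rho^{-3}$ when $\rho$ is small in terms of $\delta$. Use a fine invariant partition of unity on the remaining region. We obtain finitely many points $y_i\notin\Sigma$ and functions $\varphi_i$, compactly supported in the interior of $\Omega\setminus\Sigma$, such that
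\[
\Big|W-\sum W(y_i)\varphi_i\Big|\le\delta\eps\rho^{-3}\qquad\text{for }\rho\ge\rho_*.
\]
Up to dilation, these points and functions depend only on $\delta$.

By Lemma \ref{lem:dense}, choose $h_i$ with $\rho^3(Ph_i-\varphi_i)$ very small, and set $h=-\sum W(y_i)h_i$. Then
\[
|W+Ph|\le2\delta\eps\rho^{-3}\qquad\text{for }\rho\ge\rho_*.
\]
The bounds on $h$, its continuity, and the inclusion $\gamma+h\in\cG$ are clear.

Let $Z'=Z_{\gamma+h}$. By \eqref{eq:stab}, $|Z'-\chi Z|\le C_*(\delta)\eps$ in $\Omega$. Fix $\ell=\delta/(2C_*(\delta))$. In $\Omega\cap\{\rho\ge\ell\}$, expand $F$ at $\cA_{\gamma_0}[0]$. This gives
\[
0=\cF_{\gamma_0}[Z]=LZ+O(\eps'),\qquad \cF_{\gamma+h}[\chi Z]=L(\chi Z)+Ph+O(\eps'),
\]
where $\eps'=C(\delta)(e^{-4T}+\eps e^{4T})\eps+\err(T)$. For suitable $\eps_*$ and $T_*$, we get $|\cF_{\gamma+h}[\chi Z]|\le3\delta\eps\rho^{-3}$ there. Outside $\Omega$, this quantity is at most $C\delta\eps e^Tb_0$.

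Take $b$ from \eqref{eq:b}, with $\phi=1$ on $\Omega$ and $\phi=0$ for $t\ge T+3$. Let $C$ be large and independent of $\delta$. The functions $\pm(Z'-\chi Z)-C\delta\eps b$ are negative in $\Omega\cap\{\rho\le\ell\}$, by the choice of $\ell$. By Lemma \ref{lem:comp} they have no positive maximum elsewhere, and they tend to zero at infinity. Hence $|Z'|\le C\delta\eps$ for $t\ge T+3$. It remains to rename $\delta$.
\end{proof}

\section{Non-smooth Green's functions for $n>6k$}\label{sec:sing}

\subsection{A family of metrics}
Fix $s\in(4,\nu)$. Comparison with $0$ gives $|Z_{\gamma_0}|\le C_0r^{-s}$. Put
\[
T_j=T_0+10j,\qquad \eps_0=C_0e^{-sT_0},\qquad \eps_{j+1}=\delta_j\eps_j.
\]
We choose $T_0$ large and $e^{-50}\ge\delta_j\downarrow0$ so slowly that, for every $j$:
\begin{enumerate}[(a)]
\item $(T_j,\eps_j)$ satisfies \eqref{eq:hyp} for $\delta=\delta_j/2$;
\item $\delta_j\ge1/T_j$, and $C_l(\delta_j/2)\le e^{T_j/2}$ for all $l\le1/\delta_j$.
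\end{enumerate}
This is possible. With $\delta_j\equiv e^{-50}$, both conditions hold for all $j$ once $T_0$ is large. With any smaller constant value they hold for all large $j$, so we may halve $\delta_j$ at a sufficiently sparse sequence of indices.

The numbers $\eps_j$ decay faster than any exponential in $T_j$. Fix $j_1$ large, and for $j\ge j_1$ put
\[
\beta_j=e^{8T_j}\eps_j,\qquad \ell_j=e^{-5T_j},\qquad t_j=T_j+6,\qquad J_j=[t_j-1,t_j+1].
\]
Given parameters $\varsigma=(\varsigma_j)_{j\ge j_1}$ in $[-1,1]$, define $\zeta_j(t)$ by
\[
\zeta_j'=-\beta_j\big(\varsigma_j+4(t-t_j)^2\big),\qquad \zeta_j(t_j)=0.
\]
By Lemma \ref{lem:axis}(ii), there is a tensor $\rho^2(p_1I+p_2\theta\otimes\theta+p_3I')$, with each $p_i=O(\beta_j)$ in every $C^l$, whose addition to $\gamma_0$ makes $\cA[\zeta_j]$ vanish on $\Sigma$. Multiply it by a cut-off in $t$ and by a cut-off in $\rho/\ell_j$. We obtain $h_j^\sharp$, supported in $\{|t-t_j|<2,\ \rho<\ell_j\}$ and continuous in $\varsigma_j$, with
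\begin{equation}\label{eq:zeta}
\cA_{\gamma_0+h_j^\sharp}[\zeta_j]=0\ \text{ on }\Sigma\cap\{t\in J_j\},\qquad |D^lh^\sharp_j|\le C_l\beta_j\ell_j^{2-l}.
\end{equation}
For $j<j_1$ put $h_j^\sharp=0$.

Suppose $\gamma_j=\gamma_0$ and $|Z_{\gamma_j}|\le\eps_j$ on $\{t\ge T_j\}$. Let $h_j$ be given by Proposition \ref{prop:step} with $\delta=\delta_j/2$, and set
\[
\gamma_{j+1}=\gamma_j+h_j+h_j^\sharp\in\cG.
\]
Adding $h_j^\sharp$ produces an error at most $C\beta_j\le C\beta_j\ell_j^3\varrho^{-3}$ on its support, where $\varrho^2=\rho^2+\ell_j^2$. By \eqref{eq:b}, it changes the solution by at most $C\beta_j\ell_j^3b$. On $\{t\ge T_j\}$ this is at most $Ce^{-2T_j}\eps_j\le\eps_{j+1}/2$. Using also \eqref{eq:stab}, we get
\[
|Z_{\gamma_{j+1}}|\le\eps_{j+1}\ \text{ on }\{t\ge T_j+3\},\qquad
|Z_{\gamma_{j+1}}-Z_{\gamma_j}|\le e^{2T_j}\eps_j\ \text{ on }\RR^n.
\]
So the induction continues.

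The perturbations decay with all derivatives faster than any power of $r$. Hence $\gamma=\lim\gamma_j$ belongs to $\cG$. The uniform limit $Z$ of $Z_{\gamma_j}$ is a viscosity solution tending to zero, so $Z=Z_\gamma$. It satisfies
\begin{equation}\label{eq:final}
|Z|\le e^{2T_j}\eps_j\quad\text{on }\{t\ge T_j+3\}.
\end{equation}
By \eqref{eq:stab} and \eqref{eq:abs}, $Z\in C^1_{\rm loc}$ depends continuously on $\varsigma$ in the product topology.

\subsection{A derivative estimate on the axis}

\begin{lemma}\label{lem:dt}
If $j_1$ is large, then $|\partial_tZ|\le\beta_j/2$ on $\Sigma\cap\{t\in J_j\}$ for all $j\ge j_1$ and all $\varsigma$.
\end{lemma}

\begin{proof}
Write $T,\beta,\ell$ for $T_j,\beta_j,\ell_j$. Put $\eps=e^{2T}\eps_j$, $\varkappa=e^{-4T}$ and $\lambda=\log(1/\eps)\le e^T$. Since $\beta\ell^2\le\eps$, Lemma \ref{lem:outer} applies on $[T+3,T+9]$, with $\rho_*^4=K\eps/\varkappa$ and $\rho_*\le\ell$. Here we take $\varrho^2=\rho^2+\rho_*^2$.

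For small $s>0$, let $\gamma^s(y)=\gamma(e^sy)$ and $Z^s(y)=Z(e^sy)$, so that $\cF_{\gamma^s}[Z^s]=0$. We claim that
\begin{equation}\label{eq:trans}
|\cF_{\gamma^s}[Z]|\le Cs\,\eps\varkappa^{-1}\varrho^{-2}\qquad\text{for }|t-t_j|\le2.
\end{equation}

First let $\rho\le\rho_*$. Since $\gamma=\omega I+O(\rho^2)$, the $s$-derivative of $\omega(e^sr)\cA_{\gamma^s}[Z]$ is bounded by
\[
C\big(\rho^2|D^2Z|+|DZ|+\rho^2+\beta\big).
\]
By \eqref{eq:abs} and \eqref{eq:final}, this is at most $C(\rho_*^2+\eps\ell^{-2})\le C\eps\varkappa^{-1}\varrho^{-2}$.

Now let $\rho\ge\rho_*$, and put $N=\cA_{\gamma^s}[Z]$ and $N_0=\cA_{\gamma_0^s}[0]$. By Lemma \ref{lem:outer},
\[
|N-N_0|+|\partial_s(N-N_0)|\le C\eps\rho^{-2}.
\]
Also $|F'(N)-F'(N_0)|\le C|N-N_0|/(\varkappa\rho^2)$ and $|\partial_sN_0|\le C\varkappa\rho^2$. Therefore
\[
|\partial_sF(N)|\le|\partial_sF(N_0)|+C\eps\rho^{-2}\le C\eps\rho^{-2}.
\]
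This proves \eqref{eq:trans}.

Fix $t_0\in J_j$. We compare $Z^s$ with $Z$, for the metric $\gamma^s$, in the tube $\{|t-t_0|\le1,\ \rho\le c/\lambda\}$, where $c$ is a small constant. The function
\[
b_1=\cosh(\lambda(t-t_0))\,(2-\lambda^2\rho^2/c^2)
\]
satisfies $-D^2b_1=\lambda^2\cosh(\lambda(t-t_0))(2c^{-2}I'+O(c^{-1}))$. As $I'\in\Gamma$, we get $\cP b_1\ge0$.

On the lateral boundary, $|Z^s-Z|\le Cs\eps\lambda$ by Lemma \ref{lem:outer}. At the two ends, $|Z^s-Z|\le Cs\le Cs\eps b_1$. By \eqref{eq:log} and \eqref{eq:trans},
\[
|Z^s-Z|\le Cs\eps\big(b_1+\lambda-\varkappa^{-1}\log\varrho\big)\quad\text{in the tube}.
\]
On $\Sigma$ at $t=t_0$, this gives $|\partial_tZ|\le C\eps\lambda/\varkappa\le Ce^{7T}\eps_j\le\beta/2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(ii)}

\noindent{\it Step 1: Choice of the parameters.} On $\Sigma$ let $Y_j(t)=\partial_tZ-\zeta_j'$, and let $y_j(\varsigma)=\min_{J_j}Y_j$. This is a continuous function of $\varsigma$. By Lemma \ref{lem:dt}, $y_j>0$ if $\varsigma_j=1$ and $y_j<0$ if $\varsigma_j=-1$. Also $Y_j>0$ at both ends of $J_j$.

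Apply the Schauder--Tychonoff theorem to the map of the Hilbert cube that sends $\varsigma_j$ to the point of $[-1,1]$ nearest to $\varsigma_j-y_j(\varsigma)$. At a fixed point, $y_j=0$ for every $j\ge j_1$. Fix this $\varsigma$.

Let $j$ be large, let $t_0$ be the first zero of $Y=Y_j$ in $J_j$, and let $y_0\in\Sigma$ be a point with $t=t_0$. We show that $Z$ is not $C^4$ near $y_0$. These points tend to the pole, so this will prove the theorem. Suppose that $Z$ is $C^4$ near $y_0$. Then $\cA=\cA_\gamma[Z]$ is a $C^2$ field with values in $\partial\Gamma$.

\medskip
\noindent{\it Step 2: Behavior along the axis.} By \eqref{eq:zeta}, on $\Sigma$ we have
\[
\cA_{rr}=\omega^{-1}Y'+O(|Y|),\qquad \cA_{\varphi\varphi}=O(|Y|).
\]
The remaining entry is bounded by these two, because $\cA\in\partial\Gamma$ and $\pm I'\notin\partial\Gamma$. As $Y$ has an interior minimum $0$ at $t_0$, we get $\cA(y_0)=0$.

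The cone $\bar\Gamma$ contains no line, so $D\cA(y_0)=0$. Thus $Y''(t_0)=0$, and $Y\ge0$ forces $Y'''(t_0)=0$. Hence $\cA=o(|t-t_0|^2)$ on $\Sigma$.

A non-negative $C^2$ function $\psi$ with $\psi(t_0)=0$ satisfies Glaeser's inequality
\[
\psi'(t)^2\le2\psi(t)\sup_{|s-t_0|\le2|t-t_0|}|\psi''(s)|.
\]
Apply it to $\tr\cA\pm\cA_{ii}$, and use Lemma \ref{lem:axis}(i). We find that
\begin{equation}\label{eq:gl}
|D\cA|^2=o(1)\,|\cA|\qquad\text{on }\Sigma\text{ as }t\to t_0.
\end{equation}
Moreover, there are points $z_i\to y_0$ on the ray through $y_0$ with $\cA(z_i)\ne0$. Otherwise $|Y'|\le C|Y|$ near $t_0$, and $Y$ would vanish to the left of $t_0$.

\medskip
\noindent{\it Step 3: Behavior across the axis.} Fix a unit normal $e$ to $\Sigma$, and let $N=\frac12\partial_e^2\cA(y_0)\in\partial\Gamma$. We claim that $N_{\xi\xi}<N_\cH$.

The metric $\gamma_0$ contributes $r^{-4}\rho^2(\Lambda_{\xi\xi}-\Lambda_\cH+O(r^{-4}))$ to $\cA_{\xi\xi}-\cA_\cH$. Near $\Sigma$, the tensor $h_j^\sharp$ contributes $O(\beta_j\rho^2)$. The function $Z$ contributes
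\[
\tfrac12r^2\big\langle dZ,\ d\log(\gamma_{\xi\xi}/\gamma_\cH)\big\rangle_\gamma.
\]
On the normal line through $y_0$ this is $O(\beta_j\rho^2)$ as $\rho\to0$. Indeed, $\cA(y_0)=0$ and Lemma \ref{lem:dt} give $|DZ|+|D^2Z|\le C\beta_j$ at $y_0$. Since $\beta_j=o(e^{-4T_j})$, the claim follows from Proposition \ref{prop:model}.

If $N$ were non-negative, it would have rank at least $m-2\ge k$ and would lie in $\Gamma$. So $N$ is regular.

\medskip
\noindent{\it Step 4: The contradiction.} Pass to a subsequence along which $\cA(z_i)/|\cA(z_i)|\to\bar N$. By \eqref{eq:gl} and Taylor's formula, for every $s\in\RR$,
\[
|\cA(z_i)|^{-1}\,\cA\big(z_i+s|\cA(z_i)|^{1/2}e\big)\longrightarrow\bar N+s^2N.
\]
Hence the segment $[N,\bar N]$ lies in $\partial\Gamma$. By Lemma \ref{lem:cone}(ii), $\bar N$ is a non-zero multiple of $N$. But $\bar N$ is scalar on $\mathbb C^{m/2}$, whereas $N_{\xi\xi}<N_\cH$.

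This contradiction shows that the Green's function of $g=4(1+r^2)^{-2}\gamma$ with pole at infinity is not $C^4$ in any punctured neighborhood of its pole. As $R$ was arbitrarily large, $g$ can be taken as $C^2$-close to the round metric as we wish. \hfill$\Box$

\end{document}
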